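\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Curvature pinching with arbitrary cone angles]{Curvature pinching of conic 2-spheres with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best curvature pinching constant of a conic 2-sphere with any number of conic points and any cone angles. It is an explicit function of the total curvature and of the $\ell^1$ distance from the vector of orders to the odd integer lattice. We also describe the metrics that attain it. For at most three conic points, or when all angles exceed $8\pi$, the constant is optimal for every position of the points; we show that this fails in general. These results extend theorems of Chen-Lin, Bartolucci and Fang-Lai, in which all angles are less than $2\pi$.
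\end{abstract}

\maketitle

\section{Introduction}

A 2-sphere with prescribed cone angles need not carry a metric of constant curvature. The obstruction is a stability condition on the angles. When this condition fails, one would like to know how close to a constant the curvature can be. The answer is known when every angle is less than $2\pi$. In this article we remove that restriction.

We first fix the notation. Let $S=\C\cup\{\infty\}$ and let $D=\sum_{i=1}^n\beta_ip_i$ be a divisor, where $n\ge1$, the points $p_i$ are distinct and $\beta_i>-1$. A conformal metric $g$ \emph{represents} $D$ if, in a holomorphic coordinate centered at any point,
\[
g=e^{2v}|z|^{2\gamma}|dz|^2,
\]
where $v$ is bounded and $\gamma$ is the order of $D$ at that point. The cone angle at $p_i$ is $2\pi\theta_i$, with $\theta_i=1+\beta_i$.

As in \cite{FL}, $\mathcal C(S,D)$ is the class of such metrics which are $C^2$ away from the $p_i$ and whose Gaussian curvature $K$ has a H\"older continuous extension to $S$. We also use the larger class $\mathcal B(S,D)$ of metrics $g=e^{2u}|dz|^2$ representing $D$ for which $-\Delta u=Ke^{2u}$ holds weakly away from the $p_i$, with $K$ bounded and measurable. For these metrics $v\in W^{2,p}_{\rm loc}$ for some $p>1$, so $v$ is H\"older continuous. The Gauss-Bonnet formula reads
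\[
\int_SK\,dA_g=2\pi\chi,\qquad \chi:=2+|D|,\qquad |D|:=\sum_i\beta_i .
\]
We always assume $\chi>0$. The pinching constant of $g$ is
\[
\rho(g)=\frac{\operatorname{ess\,inf}K}{\operatorname{ess\,sup}K}.
\]

Let us recall when constant curvature is possible. For $\beta_i\in(-1,0)$ this was decided by Troyanov \cite{Tr} and Luo-Tian \cite{LT}. For a general vector $\beta=(\beta_1,\dots,\beta_n)$ put
\[
d(\beta)=\min\Big\{\sum_i|\beta_i-m_i|:\ m\in\Z^n,\ \sum_im_i\text{ is odd}\Big\}.
\]
Mondello and Panov \cite{MP1} proved that no metric of curvature $1$ exists if $d(\beta)<1$, and that one exists, for some position of the points, if $d(\beta)>1$. Eremenko \cite{E1} settled the case $d(\beta)=1$. If the positions are prescribed as well, the existence problem is open in general; see \cite{E2}. We consider the following quantitative question.

\begin{problem}\label{prob}
How large can $\rho(g)$ be for given cone angles? For a given divisor, what is
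\[
\rho(S,D):=\sup_{g\in\mathcal C(S,D)}\rho(g)\,?
\]
\end{problem}

For one or two conic points the question goes back to Thurston \cite{Th}. When the angles are less than $2\pi$, these two cases were solved by Chen-Lin \cite{CL1} and Bartolucci \cite{B}. Fang and Lai then treated any number of such angles.

\begin{thm}[Fang-Lai \cite{FL}]\label{thm:FL}
Suppose that all $\beta_i\in(-1,0)$ and that $\beta_1\le\alpha:=|D|-\beta_1$. Then $\rho(S,D)=(1+\beta_1)^2/(1+\alpha)^2$.
\end{thm}

The model in these works is the \emph{glued football} with angles $2\pi\tau$ at $0$ and $2\pi\phi$ at $\infty$. It is the metric $e^{2u}|dz|^2$ with
\begin{equation}\label{eq:football}
e^{u}=\frac{2|z|^{\tau-1}}{1+|z|^{2\tau}}\quad(|z|\le1),\qquad
e^{u}=\frac{2|z|^{\phi-1}}{1+|z|^{2\phi}}\quad(|z|\ge1).
\end{equation}
It is $C^{1,1}$ across the unit circle, and has curvature $\tau^2$ inside and $\phi^2$ outside.

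Singularities of positive order are harder to handle. For instance, the related sup+inf inequality for positive order and Lipschitz curvature was obtained only recently by Bartolucci and Cosentino \cite{BC}. To our knowledge the best pinching constant was not known even for a single cone angle larger than $2\pi$. Our main theorem gives it for all angles.

\begin{thm}\label{thm:main}
Let $\beta\in(-1,\infty)^n$ satisfy $\chi>0$, and let $\delta=\max\{0,1-d(\beta)\}$. Then for every $D=\sum\beta_ip_i$ and every $g\in\mathcal B(S,D)$,
\begin{equation}\label{eq:main}
\rho(g)\le\rho_0(\beta):=\left(\frac{\chi-\delta}{\chi+\delta}\right)^2 .
\end{equation}
The inequality is strict if $\delta>0$ and $g\in\mathcal C(S,D)$. The constant is optimal for every $\beta$:
\[
\sup_{p_1,\dots,p_n}\rho\Big(S,\sum_i\beta_ip_i\Big)=\rho_0(\beta).
\]
\end{thm}

In the setting of Theorem \ref{thm:FL} one has $\delta=\alpha-\beta_1$, and $\rho_0$ is the constant of Fang and Lai. For constant $K$, (\ref{eq:main}) is the constraint $d(\beta)\ge1$ of Mondello and Panov. For $n=1$, a metric with $0<a\le K\le b$ must satisfy
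\[
\frac1{2\pi}\int_SK\,dA_g\in\bigcup_{j\ge1}\Big[\,j\big(1+\sqrt{a/b}\big),\ j\big(1+\sqrt{b/a}\big)\Big];
\]
to see this, take for $j$ an integer nearest to $\chi/2$, so that $\delta=|\chi-2j|$. The left end of the first interval is the bound of Chen and Lin.

The extremal metrics are branched versions of (\ref{eq:football}).

\begin{thm}\label{thm:equality}
Suppose that $\delta>0$ and that $g\in\mathcal B(S,D)$ gives equality in (\ref{eq:main}). Let $a=\operatorname{ess\,inf}K$ and $b=\operatorname{ess\,sup}K$. Then there are a meromorphic 1-form $\omega$ with simple poles and real residues, and a primitive $H$ of $\re\omega$, such that
\[
g=\frac{|\omega|^2}{\cosh^2(\sqrt b\,H)}\ \text{ on }\{H\le0\},\qquad
g=\frac{|\omega|^2}{\cosh^2(\sqrt a\,H)}\ \text{ on }\{H\ge0\}.
\]
\end{thm}

For example, $H=\log|z^2-1|$ with $b=1$ and $a=1/4$ gives an extremal metric with a single conic point, of angle $4\pi$. For $a=b$ the formula is the known description of spherical metrics with co-axial monodromy \cite{CWWX,E1}.

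We turn to the second question in Problem \ref{prob}. In a large range the answer does not depend on the positions.

\begin{thm}\label{thm:fixed}
In each of the following cases, $\rho(S,D)=\rho_0(\beta)$ for every choice of distinct points $p_1,\dots,p_n$:
\begin{enumerate}
\item $n\le3$;
\item $d(\beta)\le1$ and at most three cone angles are less than $4\pi$;
\item all cone angles are greater than $8\pi$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:FL} and \ref{thm:fixed} suggest that $\rho(S,D)=\rho_0(\beta)$ might always hold. This is false.

\begin{thm}\label{thm:example}
Fix distinct points $p_1,\dots,p_n$ and orders $\beta_2,\dots,\beta_n>-\frac12$ whose sum $\alpha$ lies in $(-1,-\frac12)$. Let $\beta_1=t-1$. There is a constant $C$ such that $\rho(S,D)\le Ct^2$ for all small $t>0$.
\end{thm}

For $\beta=(t-1,-\frac13,-\frac13,\frac1{12})$ and small $t$ we have $d(\beta)<1$ and $\rho_0=(\frac14+3t)^2$. Hence ``three'' cannot be replaced by ``four'' in (1) or (2). For $\beta=(t-1,-\frac9{20},-\frac9{20},\frac3{10})$ we even have $\rho_0=1$. The corresponding non-existence result for constant curvature is \cite[Theorem D]{MP2}. Thus no formula in the angles alone gives $\rho(S,D)$ for all $D$. We do not compute $\rho(S,D)$ where it depends on the positions, and we do not know whether $8\pi$ can be lowered to $4\pi$ in (3).

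The proofs in \cite{CL1,B,FL} apply the isoperimetric inequality to level sets of the conformal factor. We work instead with a solution of $2w_{\bar z}=e^{2u}$ having few poles, and show that a suitable function of $|w|e^{-u}$ is subharmonic. The odd lattice enters when the poles are counted. The solution $w$ plays the role of a destabilizing line subbundle; see \cite{dBP} for the link between spherical metrics and parabolic bundles. The argument is also related to Weinberger's $P$-function method \cite{W} and to the proof of the isoperimetric inequality by the Cauchy transform \cite{GK}.

For optimality we attach glued footballs to the ends of a small flat surface. Two special cases of this operation have known counterparts: the splitting of a conic point \cite{MP1,MZ}, and the bubbling without mass concentration found by Lin and Tarantello (see \cite{LLTY}). Part (3) of Theorem \ref{thm:fixed} also uses the degree formula of Chen and Lin \cite{CL2}.

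Section 2 contains the key estimate, the upper bound and Theorem \ref{thm:equality}. In Section 3 we complete the proof of Theorem \ref{thm:main}. Theorems \ref{thm:fixed} and \ref{thm:example} are proved in Section 4.

\section{Key Estimate}

In this section we prove (\ref{eq:main}) and analyze the case of equality.

Suppose that $d(\beta)\le1$, and write
\begin{equation}\label{eq:dec}
\beta_i=m_i+\xi_i,\qquad m_i\in\Z,\qquad \sum_im_i=2k-1,\qquad \sum_i|\xi_i|\le1,
\end{equation}
with $k\in\Z$. Distinct odd lattice points are at $\ell^1$ distance at least $2$. So any such decomposition has $\sum|\xi_i|=d(\beta)=1-\delta$. Since $\beta_i>-1$, we have $m_i\ge-1$, and $m_i=-1$ forces $\xi_i>0$. Since $0<\chi\le2k+2$, we have $k\ge0$. With $\xi_i^+=\max\{\xi_i,0\}$, put
\begin{equation}\label{eq:sigma}
\sigma:=k+\sum_i\xi_i^+=\frac{\chi-\delta}2 .
\end{equation}
If $k=0$ then some $m_i$ equals $-1$, so $\sigma>0$ in all cases. Note that $\rho_0=\sigma^2/(\chi-\sigma)^2$.

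The estimate is the following.

\begin{prop}\label{prop:key}
Let $g=e^{2u}|dz|^2\in\mathcal B(S,D)$ with $0<a\le K\le b$. Let $Z\subset S$ be a finite set containing $\infty$ and all $p_i$, and let $w$ solve
\begin{equation}\label{eq:dbar}
2w_{\bar z}=e^{2u}\quad\text{on }S\setminus Z.
\end{equation}
Put $s=|w|e^{-u}$. Assume that for each $x\in Z$ there is $\sigma_x\ge0$ with $s=O(|\zeta|^{-\sigma_x})$ in a coordinate $\zeta$ centered at $x$. Then
\begin{equation}\label{eq:key}
\chi\le\big(1+\sqrt{b/a}\big)\sum_{x\in Z}\sigma_x .
\end{equation}
\end{prop}

\begin{proof}
By elliptic regularity, $u$, $w$ and $s^2$ belong to $W^{2,p}_{\rm loc}(S\setminus Z)$ for all $p<\infty$. The zero set of $w$ has measure zero, because $w_{\bar z}$ never vanishes. Where $w\ne0$, equation (\ref{eq:dbar}) gives
\[
\Delta\log|w|=4\re\partial_z\Big(\frac{w_{\bar z}}w\Big)=2\re\partial_z\Big(\frac{\bar w}{s^2}\Big)
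=\frac{e^{2u}}{s^2}-\frac{4\re(\bar ws_z)}{s^3}.
\]
The 1-form $\nu=\re(w\,dz)/s$ has unit length for $g$. In terms of it,
\begin{equation}\label{eq:bochner}
\Delta_g\log s=K+\frac{1-2\langle ds,\nu\rangle_g}{s^2}.
\end{equation}

Let $\kappa(t)=b$ for $t<0$ and $\kappa(t)=a$ for $t\ge0$. Define the following $C^1$ functions of $t\in\R$:
\[
c=\cosh(\sqrt\kappa\,t),\qquad \eta=\frac{\tanh(\sqrt\kappa\,t)}{\sqrt\kappa},\qquad F=\frac1{\sqrt b}+\eta,\qquad R=Fc .
\]
They satisfy
\begin{equation}\label{eq:ode}
F'=\frac1{c^2},\qquad \frac{R'}R=\frac1{Rc}+\kappa\eta,\qquad 0<F<F_\infty:=\frac1{\sqrt a}+\frac1{\sqrt b}.
\end{equation}
Explicitly, $R=e^{\sqrt b\,t}/\sqrt b$ for $t\le0$, and $R=\cosh(\sqrt a\,t)/\sqrt b+\sinh(\sqrt a\,t)/\sqrt a$ for $t\ge0$. Hence $R'>0$ and $R$ maps $\R$ onto $(0,\infty)$. Set
\[
H=R^{-1}(s),\qquad \Psi(s)=\int_0^sF(R^{-1}(y))\,\frac{dy}y .
\]
For $s\le1/\sqrt b$ we have $\Psi(s)=\log(1+bs^2)/\sqrt b$. So $\Psi$ is a $C^2$ function of $s^2\in[0,\infty)$, and $\Psi(s)\in W^{2,p}_{\rm loc}(S\setminus Z)$.

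In what follows, $\kappa,c,\eta,F,R$ are evaluated at $H$. We have $d\Psi(s)=F\,d\log s$, $ds=R'dH$ and $F/s^2=1/(Rc)$. Thus (\ref{eq:bochner}) and (\ref{eq:ode}) give, almost everywhere,
\begin{align}
\Delta_g\Psi(s)&=FK+\frac1{Rc}-\frac{2R'}{Rc}\langle dH,\nu\rangle_g+\frac{R'}{Rc^2}|dH|_g^2\notag\\
&=\frac K{\sqrt b}+(K-\kappa)\eta+\frac{R'}R\Big|\frac{dH}c-\nu\Big|_g^2 .\label{eq:identity}
\end{align}
The term $(K-\kappa)\eta$ is nonnegative, since both factors are $\le0$ where $H<0$ and both are $\ge0$ where $H\ge0$. Therefore $\Delta_g\Psi(s)\ge K/\sqrt b>0$.

By (\ref{eq:ode}), $\Psi(s)\le F_\infty\log^+s+C$. So near $x\in Z$ the function $\Psi(s)+F_\infty\sigma_x\log|\zeta|$ is subharmonic and bounded above on a punctured disc. It extends to a subharmonic function on the disc. The distributional Laplacian of $\Psi(s)$ on $S$ is therefore a measure whose mass at $x$ is at least $-2\pi F_\infty\sigma_x$. Its total mass is zero. Hence
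\begin{equation}\label{eq:integrated}
\frac{2\pi\chi}{\sqrt b}\le\int_{S\setminus Z}\Delta_g\Psi(s)\,dA_g\le2\pi F_\infty\sum_{x\in Z}\sigma_x ,
\end{equation}
which is (\ref{eq:key}).
\end{proof}

Next we find a solution of (\ref{eq:dbar}) with few poles.

\begin{lem}\label{lem:pade}
Let $d(\beta)\le1$ and $g\in\mathcal B(S,D)$, and choose the coordinate so that all $p_i\in\C$. Then there are $Z$, $w$ and $\sigma_x$ as in Proposition \ref{prop:key} with $\sum_x\sigma_x=\sigma$.
\end{lem}

\begin{proof}
Let $M(z)=\prod_i(z-p_i)^{m_i}$. For a polynomial $P$ of degree at most $k$, put $f=Pe^{2u}/(2M)$. Near $p_i$ we have $f=O(|z-p_i|^{\beta_i+\xi_i})$, and $\beta_i+\xi_i>-2$. At infinity $e^{2u}$ is comparable to $|z|^{-4}$ and $|M|$ to $|z|^{2k-1}$, so $f=O(|z|^{-k-3})$. The conditions
\begin{equation}\label{eq:moments}
\int_\C z^jf\,dA=0,\qquad 0\le j\le k-1,
\end{equation}
where $dA$ is Lebesgue measure, are $k$ homogeneous linear equations in the $k+1$ coefficients of $P$. Fix a solution $P\not\equiv0$ and define
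\[
w=\frac MP\,Tf,\qquad Tf(z)=\frac1\pi\int_\C\frac{f(\zeta)}{z-\zeta}\,dA(\zeta).
\]
Let $Z$ consist of $\infty$, the $p_i$ and the zeros of $P$. Since $(Tf)_{\bar z}=f$, equation (\ref{eq:dbar}) holds.

The function $Tf$ is locally bounded away from the $p_i$. As $r=|z-p_i|\to0$, it is $O(1+r^{\beta_i+\xi_i+1}|\log r|)$. Consequently
\[
|P|\,s=O\big(r^{-\xi_i}+r^{\beta_i+1}|\log r|\big)=O\big(r^{-\xi_i^+}\big).
\]
So the finite points of $Z$ admit exponents $\sigma_x$ with sum $\deg P+\sum\xi_i^+$.

By (\ref{eq:moments}), $z^kTf=T(z^kf)$. The function $z^kf$ is integrable and is $O(|z|^{-3})$ at infinity, so $T(z^kf)=O(|z|^{-1})$. It follows that $s=O(|z|^{k-\deg P})$ at infinity. We take $\sigma_\infty=k-\deg P$, and the total is $\sigma$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:main}) and of Theorem \ref{thm:equality}]
Let $a=\operatorname{ess\,inf}K$ and $b=\operatorname{ess\,sup}K$. We may assume $\delta>0$ and $a>0$, since otherwise (\ref{eq:main}) is trivial. Proposition \ref{prop:key} and Lemma \ref{lem:pade} give $\chi-\sigma\le\sigma\sqrt{b/a}$. This is (\ref{eq:main}).

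Suppose that equality holds. By (\ref{eq:integrated}), the last two terms of (\ref{eq:identity}) vanish almost everywhere. By continuity, $dH=c\nu$ on $\{s>0\}$; that is, $2H_z=w/F$. On this set $|w|=Fce^u$, so
\[
\partial_{\bar z}\Big(\frac wF\Big)=\frac{e^{2u}}{2F}-\frac{|w|^2}{2c^2F^3}=0 .
\]
Thus $V=F/w$ is holomorphic on $\{s>0\}$, and $|V|=e^{-u}/c$. Since $c\to\infty$ as $s\to0$, the function $V$ extends continuously by zero to $S\setminus Z$. By Rad\'o's theorem the extension is holomorphic. The bound $|V|\le e^{-u}$ then shows that $V$ is rational.

The form $\omega=dz/V$ is therefore meromorphic, with $dH=\re\omega$ and $g=|\omega|^2/c^2$. Its residues are real because $H$ is single valued. Its poles are simple because the bounds on $s$ give $H\le C\log(1/|\zeta|)$ near each of them. This proves Theorem \ref{thm:equality}.

Finally, $\omega$ has poles and its residues add up to zero, so $H$ takes both signs. Hence, outside a null set, $K$ takes exactly the two values $a<b$. It cannot be continuous, so (\ref{eq:main}) is strict in $\mathcal C(S,D)$.
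\end{proof}

\section{Proof of main result}

In this section we show that $\rho_0$ is optimal. There are three steps. We first explain how to correct small errors in the curvature. We then prove a gluing result. Finally we choose the pieces to be glued.

Let $g_S$ be the round metric of curvature $1$, and let $h=\prod_i\operatorname{dist}(\cdot,p_i)^{2\beta_i}$, with the chordal distance. Norms $\|\cdot\|_p$ refer to $g_S$. Consider a metric $g=\psi g_S$ with $\psi=e^{2v}h$ and $v\in W^{2,p}(S)$, where $p>1$ is so close to $1$ that $h\in L^p$. Its curvature is $f/\psi$, where $f=\chi/2-\Delta_{g_S}v$. Given $\tilde f\in L^p$ with the same integral as $f$, let $\varphi$ be the solution of $-\Delta_{g_S}\varphi=\tilde f-f$ with mean zero. Then $\varphi$ is H\"older continuous, $e^{2\varphi}g$ represents $D$, and
\begin{equation}\label{eq:correct}
K(e^{2\varphi}g)=e^{-2\varphi}\tilde f/\psi,\qquad \|\varphi\|_\infty\le C_p\|\tilde f-f\|_p .
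\end{equation}
The constant $C_p$ depends only on $p$.

\begin{lem}\label{lem:smooth}
If $g\in\mathcal B(S,D)$ and $\rho(g)>0$, then $\rho(S,D)\ge\rho(g)$.
\end{lem}

\begin{proof}
Let $a\le K\le b$ with $a/b=\rho(g)$. Choose smooth functions $K_j:S\to[a,b]$ converging to $K$ almost everywhere, and smooth functions $v_j$ converging to $v$ uniformly. Put $\tilde f_j=c_jK_je^{2v_j}h$, where the constants $c_j\to1$ make the integral equal to that of $f$. By dominated convergence $\tilde f_j\to f$ in $L^p$, so $\varphi_j\to0$ uniformly. The corrected metrics are smooth away from the $p_i$. Their curvatures $c_jK_je^{2(v_j-v-\varphi_j)}$ are H\"older continuous and lie in $[a-o(1),b+o(1)]$.
\end{proof}

We may therefore work in the class $\mathcal B$. For a divisor $D'$ supported in $\C$, let $q+\lambda D'$ denote its image under $z\mapsto q+\lambda z$.

\begin{prop}\label{prop:glue}
Let $q_1,\dots,q_r\in\C$ be distinct, $r\ge1$. Let $E$ be a divisor on $S$ with orders $>-1$ whose support avoids the $q_j$, and let $\phi_j>0$ satisfy
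\begin{equation}\label{eq:flat}
\sum_{j=1}^r(1+\phi_j)=2+|E| .
\end{equation}
For each $j$ let $g_j\in\mathcal B(S,D_j+(\phi_j-1)\infty)$, with $D_j$ supported in $\C$ and $0<a\le K(g_j)\le1$. Then for every $\epsilon>0$ there are arbitrarily small $\lambda_j>0$ and a metric
\[
g\in\mathcal B\Big(S,\ E+\sum_j(q_j+\lambda_jD_j)\Big)\quad\text{with}\quad\rho(g)>a-\epsilon .
\]
\end{prop}

\begin{proof}
Let $\lambda>0$ be a small parameter. Below, $C$ and $\gamma$ are positive constants which do not depend on $\lambda$ and may change from line to line. Write $g_j=e^{2u_j}|dz|^2$. H\"older continuity of the regular part at infinity gives
\[
u_j=c_j-(1+\phi_j)\log|z|+O(|z|^{-\gamma}),\qquad z\to\infty .
\]
Let $G(z)=\sum_{x\in\C}E(x)\log|z-x|$, where $E(x)$ is the order of $E$ at $x$. Define $A_j$ and $\lambda_j$ by
\[
A_j=e^{G(q_j)}\prod_{i\ne j}|q_j-q_i|^{-1-\phi_i},\qquad e^{c_j}\lambda_j^{\phi_j}=A_j\lambda .
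\]
Put $U_j(z)=u_j((z-q_j)/\lambda_j)-\log\lambda_j$, and let $K_j$ be the curvature of $e^{2U_j}|dz|^2$. For $|z-q_j|\ge\sqrt{\lambda_j}$ we have
\begin{equation}\label{eq:tail}
U_j=\log(A_j\lambda)-(1+\phi_j)\log|z-q_j|+O(\lambda^\gamma).
\end{equation}
Our approximate conformal factor is
\[
u=\log\lambda+G+\sum_j\big(U_j-\log(A_j\lambda)\big).
\]
By (\ref{eq:flat}), $u=-(2+E(\infty))\log|z|+O(1)$ at infinity. So $e^{2u}|dz|^2=\psi g_S$ represents the required divisor. Its curvature measure away from the conic points is $f\,dA_{g_S}=\sum_jK_je^{2U_j}dA$. The mass of this measure is positive and independent of $\lambda$.

Fix small disjoint closed discs $B_j$ centered at $q_j$ which avoid the support of $E$. By (\ref{eq:tail}) and the choice of $A_j$,
\begin{equation}\label{eq:match}
|u-U_j|\le C(|z-q_j|+\lambda^\gamma)\quad\text{on }B_j .
\end{equation}
Outside these discs, $e^{2u}\le C\lambda^2e^{2G}\prod_j|z-q_j|^{-2-2\phi_j}$. Let $\tilde K=K_j$ on $B_j$, and $\tilde K=1$ elsewhere. We claim that for some fixed $p>1$,
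\begin{equation}\label{eq:errors}
\|f-\tilde K\psi\|_1\le C\lambda^\gamma,\qquad \|f\|_p+\|\psi\|_p\le\lambda^{-C}.
\end{equation}
Let $B_j'=\{|z-q_j|\le\sqrt{\lambda_j}\}$. By (\ref{eq:tail}), the integral of $e^{2U_j}$ outside $B_j'$ is $O(\lambda)$. By the two bounds on $u$, so is the integral of $e^{2u}$ outside $\bigcup B_j'$. On $B_j'$ we have $e^{2u}=(1+O(\lambda^\gamma))e^{2U_j}$ by (\ref{eq:match}). This proves the first estimate. For $p$ close to $1$, the same bounds show that $f$ and $\psi$ are bounded in $L^p$ outside $\bigcup B_j$. Inside these discs we use (\ref{eq:match}) and
\[
\|e^{2U_j}\|_{L^p(\C)}=\lambda_j^{2/p-2}\|e^{2u_j}\|_{L^p(\C)} .
\]
This proves the second estimate.

Now take $\tilde f=c_\lambda\tilde K\psi$, where $c_\lambda=1+O(\lambda^\gamma)$ makes the integrals of $\tilde f$ and $f$ equal. Then $\|\tilde f-f\|_1\le C\lambda^\gamma$ and $\|\tilde f-f\|_p\le\lambda^{-C}$. By H\"older's inequality, $\|\tilde f-f\|_{p'}\to0$ for a fixed $p'\in(1,p)$ close enough to $1$. By (\ref{eq:correct}) with the exponent $p'$, the corrected metric has curvature $(1+o(1))\tilde K$, uniformly as $\lambda\to0$.
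\end{proof}

The first consequence is that the order at a point can be raised without moving any conic point.

\begin{lem}\label{lem:add}
For every $x\in S$ and $\phi>0$,
\[
\rho\big(S,D+(1+\phi)x\big)\ge\min\{\rho(S,D),\phi^2,\phi^{-2}\},
\]
provided that $\rho(S,D)>0$.
\end{lem}

\begin{proof}
Move $x$ to $\infty$, and let $\beta_x$ be the order of $D$ there. Apply Proposition \ref{prop:glue} with $q_1=0$, $q_2=1$, $\phi_1=1+\beta_x$, $\phi_2=\phi$ and $E=(\beta_x+1+\phi)\infty$. For $g_1$ take a nearly optimal metric for $D$. For $g_2$ take (\ref{eq:football}) with $\tau=1$. Both are scaled so that $\operatorname{ess\,sup}K=1$. The resulting divisor is the image of $D+(1+\phi)\infty$ under a dilation. Pull the metric back and use Lemma \ref{lem:smooth}.
\end{proof}

\begin{prop}\label{prop:core}
Let $Q>0$ and $I\subset\{1,\dots,n\}$. Suppose that there are integers $k_i\ge0$, $i\in I$, such that $k_i(1+1/Q)<\theta_i$ and
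\[
N:=\frac\chi{1+Q}-\sum_{i\in I}(\theta_i-k_i)
\]
is a nonnegative integer. Then $\rho(S,D)\ge\min\{Q^2,Q^{-2}\}$ for every position of the points.
\end{prop}

\begin{proof}
Let $a=\min\{Q^2,Q^{-2}\}$. For $i\in I$ put $\tau_i=\theta_i-k_i(1+1/Q)>0$ and $\phi_i=Q\tau_i$. The glued football with parameters $(\tau_i,\phi_i)$ has pinching constant $a$. Apply Lemma \ref{lem:add} at the origin $k_i$ times, with $\phi=1/Q$. We obtain metrics $g_i$ with angles $2\pi\theta_i$ at $0$ and $2\pi\phi_i$ at $\infty$, with no other conic point, and with $\rho(g_i)>a-\epsilon$ for any given $\epsilon>0$.

Choose the coordinate so that all $p_i\in\C$, and let $E=\sum_{i\notin I}\beta_ip_i$. We use Proposition \ref{prop:glue} to attach $g_i$ at $p_i$ for $i\in I$. At $N$ further points we attach glued footballs with parameters $(1,Q)$. All pieces are scaled so that $\operatorname{ess\,sup}K=1$, and there is at least one piece because $\chi>0$. Since $\theta_i+\phi_i=(1+Q)(\theta_i-k_i)$, we have
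\[
\sum_{i\in I}(1+\phi_i)+N(1+Q)=\chi-\sum_{i\in I}\beta_i=2+|E| ,
\]
which is (\ref{eq:flat}). The finite conic point of each piece, if any, is at the origin. So the resulting divisor is exactly $D$, and Lemma \ref{lem:smooth} finishes the proof.
\end{proof}

We return to the decomposition (\ref{eq:dec}), and put $I_\pm=\{i:\pm\xi_i>0\}$.

\begin{lem}\label{lem:AB}
Suppose that $d(\beta)\le1$. Then $\rho(S,D)=\rho_0(\beta)$ for every position of the points if one of the following holds:
\[
\text{\rm(A)}\ \sum_{i\in I_+}\Big(\Big\lfloor\frac{m_i}2\Big\rfloor+1\Big)\le k,\qquad
\text{\rm(B)}\ \sum_{i\in I_-}\Big(\Big\lceil\frac{m_i}2\Big\rceil+1\Big)\le k+1 .
\]
If both fail, then $\beta_i<1$ for at least four indices $i$.
\end{lem}

\begin{proof}
Let $Q_0=(\chi-\sigma)/\sigma=1+\delta/\sigma$, so that $\rho_0=Q_0^{-2}$. By (\ref{eq:main}) we only need the lower bound.

Assume (A). In Proposition \ref{prop:core} take $Q=Q_0$, $I=I_+$ and $k_i=\lceil m_i/2\rceil\ge0$. Then $k_i(1+1/Q)\le2k_i\le m_i+1<\theta_i$. Since $\chi/(1+Q)=\sigma$, formula (\ref{eq:sigma}) shows that $N$ is the right side of (A) minus the left side. So the proposition applies.

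Assume (B). We may suppose $I_+\ne\emptyset$, since otherwise (A) holds. Take $Q=1/Q_0$, $I=I_-$ and $k_i=\lfloor m_i/2\rfloor\ge0$. Now
\[
\frac{\chi}{1+Q}=\chi-\sigma=k+1+\sum_{i\in I_-}\xi_i ,
\]
so $N$ is the right side of (B) minus the left side. By (B), $k_i\le k\le\sigma$. Since $I_+\neq\emptyset$, we have $\delta<1+\xi_i$ for $i\in I_-$. Therefore
\[
k_i(1+1/Q)=2k_i+k_i\delta/\sigma\le m_i+\delta<\theta_i ,
\]
and the proposition applies again.

If both conditions fail, then $I_+$ and $I_-$ are nonempty, so all $|\xi_i|<1$. The two left sides add up to at least $2k+3=4+\sum_im_i$. Since $m_i\ge0$ when $\xi_i=0$, we get
\[
4\le\sum_{i\in I_+}\Big(1-\Big\lceil\frac{m_i}2\Big\rceil\Big)+\sum_{i\in I_-}\Big(1-\Big\lfloor\frac{m_i}2\Big\rfloor\Big).
\]
Each term is at most $1$. A term is positive only if $i\in I_+$ and $m_i\le0$, or $i\in I_-$ and $m_i\le1$. In both cases $\beta_i<1$.
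\end{proof}

Theorem \ref{thm:FL} is the case $m=(-1,0,\dots,0)$, $I_+=\{1\}$ of (A).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only optimality remains. If $d(\beta)>1$, then \cite{MP1} provides a metric of curvature $1$ with the given angles. So let $d(\beta)\le1$. We may assume $I_+\ne\emptyset$, since otherwise (A) holds.

We divide the indices into blocks. The complement of $I_+$, if nonempty, is one block. If $\sum_{I_+}m_i\ge-1$, then $I_+$ is one block. Otherwise we divide $I_+$ into blocks on each of which the $m_i$ add up to $-1$. To do this, put all indices with $m_i\ge0$ into one block, add indices with $m_i=-1$ until the sum is $-1$, and leave the others as singletons.

Let $\beta',m',\xi'$ be the vectors of block sums. A block contained in $I_+$ has $m'\ge-1$ and $\xi'>0$. The remaining block has $m'\ge0$ and $\xi'>-1$. So all entries of $\beta'$ exceed $-1$. No block contains values of $\xi_i$ of opposite signs. Hence $\beta'=m'+\xi'$ is a decomposition (\ref{eq:dec}) with the same $\chi$ and $\delta$. Either $\beta'$ has at most two entries, or it satisfies (A) with left side $0$. By Lemma \ref{lem:AB}, there are metrics with orders $\beta'$ whose pinching constants tend to $\rho_0(\beta')=\rho_0(\beta)$.

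We now split the conic points of such a metric one at a time. Move the point belonging to a block $J$ to $\infty$. Apply Proposition \ref{prop:glue} with $r=1$, $\phi_1=1+\sum_{i\in J}\beta_i$, and a divisor $E$ with orders $\beta_i$, $i\in J$. Each step loses an arbitrarily small amount of pinching. After finitely many steps the orders are $\beta_1,\dots,\beta_n$, and Lemma \ref{lem:smooth} completes the proof.
\end{proof}

\section{Prescribed positions}

In this section we prove Theorems \ref{thm:fixed} and \ref{thm:example}. We need the following case of the degree formula of Chen and Lin \cite{CL2}; see also \cite[Theorem 7]{E2}.

\begin{thm}[Chen-Lin]\label{thm:CL}
Let $D=\sum_{i=1}^n\beta_ip_i$ have $\beta_i>-1$ and $\chi>0$. Assume that $\chi/2-\sum_{i\in I}\theta_i\notin\Z$ for every $I\subset\{1,\dots,n\}$. Then the Leray-Schauder degree of the equation for a metric of curvature $1$ representing $D$ is the sum of the coefficients of those terms of
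\[
(1-y)^{2-n}\prod_{i=1}^n(1-y^{\theta_i})
\]
whose exponent is less than $\chi/2$. In particular, such a metric exists if this sum is not zero.
\end{thm}

By Lemma \ref{lem:add} with $\phi=1$, it suffices to find a metric of constant curvature after lowering some orders by even integers. We shall see that the degree is a polynomial in these integers, and that this polynomial is not zero when $d(\beta)>1$.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Part (2), and part (1) for $d(\beta)\le1$, follow from Lemma \ref{lem:AB}. Part (1) for $d(\beta)>1$ follows from \cite{MP1}, because the M\"obius group acts transitively on triples. It remains to prove $\rho(S,D)=1$ when $n\ge4$, $d(\beta)>1$ and all $\beta_i>3$.

Let $x$ range over $\{\pm1\}^n$. Write $I(x)=\{i:x_i=-1\}$ and $x^J=\prod_{i\in J}x_i$. Suppose first that $x\cdot\beta\in2\Z$ for some $x$. Replacing $x$ by $-x$ if needed, we may assume $x\cdot\beta\ge0$. Then Proposition \ref{prop:core} applies with $Q=1$, $I=I(x)$ and $k_i=1$, since $N=1+x\cdot\beta/2$. It gives $\rho(S,D)=1$.

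Assume now that $x\cdot\beta\notin2\Z$ for all $x$. Then
\[
A(x)=\Big\lfloor\frac{x\cdot\beta}2\Big\rfloor+\frac12
\]
is an odd function of $x$. It is not linear. Indeed, suppose that $A(x)=x\cdot m/2$. Each $m_i$ is a difference of two values of $A$, hence an integer, and $\sum m_i=2A(1,\dots,1)$ is odd. Moreover $|x\cdot(\beta-m)|<1$ for all $x$, which contradicts $d(\beta)>1$. Expanding $A$ in the orthogonal basis $\{x^J\}$, we therefore find a set $J_0$ with
\begin{equation}\label{eq:fourier}
|J_0|\text{ odd},\qquad |J_0|\ge3,\qquad \sum_xx^{J_0}A(x)\ne0 .
\end{equation}

For $\ell\in\Z^n$, let $D_\ell=D-2\sum\ell_ip_i$. Consider those $\ell$ for which $D_\ell$ has orders $>-1$ and $2+|D_\ell|>0$. For $D_\ell$ and $I=I(x)$, the number $\chi/2-\sum_I\theta_i$ in Theorem \ref{thm:CL} becomes $1+x\cdot\beta/2-x\cdot\ell-|I(x)|$. It is not an integer, and its integer part is
\[
t_x=A(x)+\frac12\Big(1-n+\sum_ix_i\Big)-x\cdot\ell .
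\]
Let $\Pi(t)=(t+1)(t+2)\cdots(t+n-2)/(n-2)!$. For an integer $t\ge0$, this is the sum of the coefficients of $1,y,\dots,y^t$ in $(1-y)^{2-n}$. Hence the degree for $D_\ell$ is
\[
\mathcal D(\ell)=\sum_{x:\,t_x\ge0}x_1\cdots x_n\,\Pi(t_x)=\frac12\sum_xx_1\cdots x_n\,\Pi(t_x).
\]
The second equality holds because $t_{-x}=1-n-t_x$, $\Pi(1-n-t)=(-1)^n\Pi(t)$, and $\Pi$ vanishes at $-1,\dots,2-n$.

The last expression is a polynomial in $\ell$ of degree at most $n-2$. For a multi-index $\gamma$, let $J(\gamma)=\{i:\gamma_i\text{ is even}\}$. By Taylor's formula, the coefficient of $\ell^\gamma$ is
\[
\frac{(-1)^{|\gamma|}}{2\,\gamma!}\sum_xx^{J(\gamma)}\,\Pi^{(|\gamma|)}\big(t_x|_{\ell=0}\big).
\]
If $|\gamma|=n-2$ this vanishes, since $\Pi^{(n-2)}=1$ and $J(\gamma)\ne\emptyset$. If $|\gamma|=n-3$, then $|J(\gamma)|\ge3$ and $\Pi^{(n-3)}(t)=t+\text{const}$. The sum then equals $\sum_xx^{J(\gamma)}A(x)$.

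Choose $\gamma_i=1$ for $i\notin J_0$, $\gamma_i=2$ for $(|J_0|-3)/2$ indices in $J_0$, and $\gamma_i=0$ for the others. Then $|\gamma|=n-3$ and $J(\gamma)=J_0$. By (\ref{eq:fourier}), $\mathcal D$ has degree $n-3$ and contains the monomial $\ell^\gamma$. So its mixed finite difference of order $\gamma$ is a nonzero constant. It follows that $\mathcal D(\ell)\ne0$ for some $\ell$ with $0\le\ell_i\le\gamma_i\le2$.

For this $\ell$ the orders $\beta_i-2\ell_i$ exceed $-1$, and $2+|D_\ell|>2+3n-2(n-3)>0$. Theorem \ref{thm:CL} gives $\rho(S,D_\ell)=1$. Repeated use of Lemma \ref{lem:add} with $\phi=1$ gives $\rho(S,D)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose the coordinate so that $p_1=\infty$ and $|p_i|\le1/2$ for $i\ge2$. For small $t$, the number $\chi=1+\alpha+t$ stays in a compact subset of $(0,\frac12)$. Let $g=e^{2u}|dz|^2\in\mathcal C(S,D)$ be scaled so that $0<a\le K\le1$ with $a=\rho(g)$. The constants below do not depend on $t$ or $g$.

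Let $d\mu=Ke^{2u}dA$, a measure of mass $2\pi\chi$. By Liouville's theorem,
\[
u(z)=\text{const}+\sum_{i\ge2}\beta_i\log|z-p_i|-\frac1{2\pi}\int\log|z-\zeta|\,d\mu(\zeta).
\]
Let $\bar u(r)$ be the mean of $u$ on $\{|z|=r\}$, $r\ge1$. Subtracting this mean and applying Jensen's inequality, we get
\[
e^{2u(z)-2\bar u(r)}\le\prod_{i\ge2}\Big(\frac{|z-p_i|}r\Big)^{2\beta_i}\int\Big(\frac{\max\{r,|\zeta|\}}{|z-\zeta|}\Big)^{2\chi}\frac{d\mu(\zeta)}{2\pi\chi}.
\]
Since $2\chi<1$ and $2\beta_i>-1$, integration in $z$ yields
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}e^{2u(re^{i\vartheta})}d\vartheta\le C_1e^{2\bar u(r)},\qquad
\frac1{2\pi}\int_{|z|<1}e^{2u}dA\le C_1e^{2\bar u(1)} .
\end{equation}

Put $y(\tau)=\bar u(e^\tau)+\tau$ for $\tau\ge0$. Then
\[
y'(\tau)=1+\alpha-\frac1{2\pi}\mu\{|z|<e^\tau\},
\]
so $y'\to-t$ and $y\to-\infty$ as $\tau\to\infty$. By (\ref{eq:jensen}) and Jensen's inequality,
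\[
-C_1e^{2y}\le y''\le-ae^{2y},\qquad y'(0)\ge1+\alpha-C_1e^{2y(0)} .
\]
Let $\tau_0\ge0$ be the point where the concave function $y$ is largest, and put $Y=e^{y(\tau_0)}$. On $[\tau_0,\infty)$ we have $y'\le0$, so $y'^2+ae^{2y}$ is nondecreasing there. Hence $aY^2\le t^2$.

If $\tau_0>0$, then $y'\ge0$ on $[0,\tau_0]$, so $y'^2+C_1e^{2y}$ is nondecreasing there. Since $y'(\tau_0)=0$, this gives $y'(0)\le\sqrt{C_1}\,Y$. The same bound is trivial if $\tau_0=0$. Thus
\[
1+\alpha\le\sqrt{C_1}\,Y+C_1Y^2 .
\]
So $Y$ is bounded below by a positive constant, and $a\le t^2/Y^2\le Ct^2$.
\end{proof}

\begin{thebibliography}{CWWX}

\bibitem[B]{B} D. Bartolucci, \emph{On the best pinching constant of conformal metrics on $\mathbb S^2$ with one and two conical singularities}, J. Geom. Anal. 23 (2013), 855--877.

\bibitem[BC]{BC} D. Bartolucci and P. Cosentino, \emph{Sharp Harnack-type inequalities for conformal metrics on Riemann surfaces with positive Gaussian curvature and conical singularities}, arXiv:2611.41616.

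\bibitem[CL1]{CL1} C.-C. Chen and C.-S. Lin, \emph{A sharp sup+inf inequality for a nonlinear elliptic equation in $\mathbb R^2$}, Comm. Anal. Geom. 6 (1998), 1--19.

\bibitem[CL2]{CL2} C.-C. Chen and C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem[CWWX]{CWWX} Q. Chen, W. Wang, Y. Wu and B. Xu, \emph{Conformal metrics with constant curvature one and finitely many conical singularities on compact Riemann surfaces}, Pacific J. Math. 273 (2015), 75--100.

\bibitem[dBP]{dBP} M. de Borbon and D. Panov, \emph{Parabolic bundles and spherical metrics}, arXiv:2109.10250.

\bibitem[E1]{E1} A. Eremenko, \emph{Co-axial monodromy}, arXiv:1706.04608.

\bibitem[E2]{E2} A. Eremenko, \emph{Metrics of constant positive curvature with conic singularities. A survey}, arXiv:2103.13364.

\bibitem[FL]{FL} H. Fang and M. Lai, \emph{On curvature pinching of conic 2-spheres}, Calc. Var. Partial Differential Equations 55 (2016), no. 5; arXiv:1506.05901.

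\bibitem[GK]{GK} T. W. Gamelin and D. Khavinson, \emph{The isoperimetric inequality and rational approximation}, Amer. Math. Monthly 96 (1989), 18--30.

\bibitem[LLTY]{LLTY} Y. Lee, C.-S. Lin, G. Tarantello and W. Yang, \emph{Sharp estimates for solutions of mean field equation with collapsing singularity}, arXiv:1702.07854.

\bibitem[LT]{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.

\bibitem[MZ]{MZ} R. Mazzeo and X. Zhu, \emph{Conical metrics on Riemann surfaces, II: spherical metrics}, arXiv:1906.09720.

\bibitem[MP1]{MP1} G. Mondello and D. Panov, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, Int. Math. Res. Not. IMRN (2016), no. 16, 4937--4995.

\bibitem[MP2]{MP2} G. Mondello and D. Panov, \emph{Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components}, arXiv:1807.04373.

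\bibitem[Th]{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978.

\bibitem[Tr]{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem[W]{W} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
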